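\documentclass{amsart}
\usepackage{lmodern}
\usepackage[T5]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\def\fp{{\mathbb F}_{p}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Minimal relations in the Hopf ring for the sphere]{Minimal relations in the Hopf ring for the sphere and the mod $p$ homology of $QS^k$, $k\geq-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p$ odd, we determine a minimal set of relations, in closed form, for the Hopf ring $\{H_*QS^k\}_{k\geq0}$, and deduce that relations of arbitrarily great length are unavoidable. We then show that relations of length at most two suffice once one family of classes of $QS^{-1}$ is adjoined, and we compute the mod $p$ homology of $QS^{-1}$ and $QS^{-2}$.
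\end{abstract}
\maketitle

\section{Introduction}
The spaces of the $\Omega$-spectrum of a ring spectrum carry a sum and a product, which induce two products $\star$ and $\circ$ in mod $p$ homology. The resulting structure is called a Hopf ring. Since the work of Ravenel-Wilson \cite{RW} on complex cobordism, many Hopf rings have been described by a few families of generators and a few identities between formal series; see the survey \cite{Wi}.

The basic example is the sphere spectrum, with spaces $QS^k$. For $k\geq0$ the algebras $H_*QS^k$ are classical \cite{DL,CLM}. At $p=2$, Turner \cite{Tu} and Eccles-Turner-Wilson \cite{ETW} presented the Hopf ring $\{H_*QS^k\}_{k\geq0}$ by a quadratic identity of formal series and one family of relations involving the suspension class $\sigma\in H_1QS^1$. For $p$ odd, Kashiwabara \cite{Ka} obtained an analogue for the Bockstein-nil part, and the whole Hopf ring was studied by Ch\horn{o}n \cite{Ch}. It is generated by $\sigma$ and the classes
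\[
a_i=(-1)^iQ^i[1],\qquad b_i=(-1)^i\beta Q^i[1].
\]
Ch\horn{o}n found that the Bockstein produces a further family of relations, in which a long circle product is zero or a $p$-th power. The $p$-th root is expressed in the generators only through a recursion, and a minimal set of relations is not determined. The list in \cite{Ch} also needs two corrections, which we explain in Remark \ref{rem:compare}.

Our first aim is to give the smallest possible presentation on these generators. We show that the long relations have the closed form
\[
\sigma^{\circ k}\circ a_r\circ b_{pj_1-1}\circ\cdots\circ b_{pj_m-1}
=(-1)^r(\sigma^{\circ k}\circ b_{j_1}\circ\cdots\circ b_{j_m})^{\star p},\qquad k+m=2r,
\]
together with their Bocksteins, and we determine exactly which of them are needed (Theorem \ref{thm:minimal}). Define the \emph{length} of a circle monomial to be the number of its factors other than $\sigma$. It follows that relations of bounded length never suffice, even for $H_*QS^0$ (Corollary \ref{cor:unbounded}). So the result for $p=2$ has no direct analogue on these generators.

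Our second aim is to remove this obstruction by using the negative spaces. Modulo decomposables, the $b_i$ are suspensions of classes $c_n\in H_{2n}QS^{-1}$. We prove that $\{H_*QS^k\}_{k\geq0}$ is the non-negative part of a Hopf ring $\sH$ generated by $\sigma$, the $a_i$ and the $c_n$, all of whose defining relations have length at most two (Theorem \ref{thm:short}). As at $p=2$, they consist of finitely many identities of formal series and the relations of length one involving $\sigma$.

Finally, we go beyond the range $k\geq0$. We show that $\sH_k$ embeds in $H_*QS^k$ for $k=-1,-2$, and we compute these two algebras (Theorem \ref{thm:negative}). For these spaces at $p=2$, see Cohen-Peterson \cite{CP} and Galatius \cite{Ga}. For $p$ odd, subalgebras coming from the $J$-homomorphism are studied by Zare \cite{Za}, but we know of no earlier complete calculation. We do not treat $k\leq-3$.

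The use of modular coinvariants is due to Turner \cite{Tu}. The monomial basis at odd primes, and the derivation of quadratic relations from the transfer, are taken from \cite{Ch}; we include proofs of what we use. That the $b_i$ desuspend, through the circle transfer, goes back to Mann-Miller-Miller \cite{MMM}.

The paper has six sections. Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:basis} describes the algebra of coinvariants. The minimal presentation is proved in Section \ref{sec:minimal} and the presentation of length two in Section \ref{sec:short}. The last section treats the negative spaces.

Throughout, $p$ is an odd prime and coefficients are in $\fp$. For $k<0$, the symbol $QS^k$ denotes the base component of $\Omega^{-k}QS^0$.

\section{Preliminaries}\label{sec:prelim}
This section collects the facts we need on the Dickson-M\`ui invariants, Hopf rings and the Dyer-Lashof operations.

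\subsection{Modular invariants}
Let $\V_n=(\mathbb Z/p)^n$ and $GL_n=GL(\V_n)$, so that
\[
H^*B\V_n=E(e_1,\dots,e_n)\otimes\fp[x_1,\dots,x_n].
\]
For $0\leq i\leq n$, let $L_{n,i}=\det(x_s^{p^j})$, where $1\leq s\leq n$ and $j\in\{0,\dots,n\}\setminus\{i\}$. Put $L_n=L_{n,n}$ and $q_{n,i}=L_{n,i}/L_n$.

For $S\subset\{0,\dots,n-1\}$, let $M_{n;S}$ be M\`ui's determinant, obtained from $L_n$ by replacing the rows with $j\in S$ by $(e_1,\dots,e_n)$ and dividing formally by $|S|!$. Its monomials have coefficient $\pm1$. They are obtained by attaching the exponents $p^j$, for $j<n$ not in $S$, to distinct variables $x_s$, and multiplying by $e_s$ for each remaining index $s$. Put $R_{n;S}=M_{n;S}L_n^{p-2}$. In particular $R_{n;\emptyset}=L_n^{p-1}=q_{n,0}$.

\begin{thm}[Dickson \cite{Di}, M\`ui \cite{Mu}]\label{thm:mui}
The algebra $(H^*B\V_n)^{GL_n}$ is a free module over the polynomial algebra $D[n]=\fp[q_{n,0},\dots,q_{n,n-1}]$, with basis $1$ and the $R_{n;S}$, $S\neq\emptyset$.
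\end{thm}

\subsection{Hopf rings}
We refer to \cite{RW} for the axioms and for free Hopf rings. Our Hopf rings $\sK=\{\sK_k\}$ are commutative, $\sK_k$ is connected for $k\neq0$, and the part of $\sK_0$ of degree zero is $\fp[\mathbb Z]$, with basis $[n]$. The circle product of a primitive element with any element is primitive. The Verschiebung $V$, transpose of the $p$-th power map of the dual algebra, preserves both products. The distributive law gives
\begin{equation}\label{eq:frob}
y^{\star p}\circ x=(y\circ Vx)^{\star p}\qquad(|y|\text{ even}).
\end{equation}

The module of indecomposables $Q\sK_k$ is the quotient of $\sK_k$ by the span of the elements $x\star y-\varepsilon(x)y-\varepsilon(y)x$. The circle product makes $Q\sK$ an algebra in which $[n]=n$. It is commutative in the sense that $xy=(-1)^{|x||y|+kl}yx$ for $x\in Q\sK_k$, $y\in Q\sK_l$. We write $\equiv$ for equality in $Q\sK$, and often omit $\circ$ in monomials.

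An \emph{ideal} of $\sK$ is a bigraded subspace of $\ker\varepsilon$ which is stable under both products with arbitrary elements. If a set generates an ideal, then its image generates the image of that ideal in $Q\sK$. The next lemma is standard; compare \cite{HT,Go} for (i).

\begin{lem}\label{lm:free}
\begin{enumerate}
\item[(i)] Let $\sF$ be the free Hopf ring on a coalgebra $C$ whose group-like elements are identified with elements $[n]$. Then $Q\sF$ is the free commutative algebra on the part of $C$ of positive degree.
\item[(ii)] Let $f\colon B\to B'$ be a map of connected graded commutative algebras, with $B'$ free. If $Qf$ is an isomorphism, so is $f$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For a commutative algebra $T$, the linear maps from a coalgebra to $T$ form a ring under addition and convolution. So the cofree cocommutative coalgebra on $T$ is a ring object. Maps of ring objects from $\sF$ to it correspond to algebra maps $Q\sF\to T$. Thus $Q\sF$ has the required universal property.

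(ii) Lifting free generators gives a section of $f$. The section is onto on indecomposables, hence onto.
\end{proof}

For $k=0$ we apply (ii) to the component of $[0]$. This is legitimate because each of our relations lies in a single component.

\subsection{The Dyer-Lashof operations}
A string $J=(\epsilon_1,j_1,\dots,\epsilon_n,j_n)$ with $\epsilon_s\in\{0,1\}$ and $j_s\geq\epsilon_s$ defines $Q^J=\beta^{\epsilon_1}Q^{j_1}\cdots\beta^{\epsilon_n}Q^{j_n}$. It is admissible if $j_s\leq pj_{s+1}-\epsilon_{s+1}$ for all $s<n$. Its excess is $exc(J)=2j_1-\epsilon_1-\sum_{s\geq2}(2(p-1)j_s-\epsilon_s)$. Recall that $Q^jy$ is zero if $2j<|y|$ and is $y^{\star p}$ if $2j=|y|$, and that $Q^j$ commutes with the homology suspension $\sigma_*=\sigma\circ-$.

\begin{thm}[Dyer-Lashof \cite{DL}, May {\cite[I.4, II.1]{CLM}}]\label{thm:DL}
For $k\geq0$, the algebra $H_*QS^k$ is free graded commutative on $\sigma^{\circ k}$ and the $Q^J\sigma^{\circ k}$, where $J$ is non-empty and admissible and $exc(J)+\epsilon_1>k$. For $k=0$ the generator $\sigma^{\circ0}=[1]$ is inverted. Moreover,
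\begin{equation}\label{eq:may}
Q^r[1]\circ f=\sum_{i\geq0}Q^{r+i}P^i_*f\qquad(f\in H_*QS^0).
\end{equation}
\end{thm}

Put $E_{(0,i)}=a_i$ and $E_{(1,i)}=b_i$, so that $a_0=[p]$, and set
\begin{equation}\label{eq:series}
a(t)=\sum_{i\geq0}a_it^{(p-1)i},\qquad b(t)=\sum_{i\geq1}b_it^{(p-1)i-1},\qquad E(e,x)=a(x)+b(x)e.
\end{equation}
The effect in homology of a map $B\V_n\to QS^k$ is a series in the $e_s$ and $x_s$ with coefficients in $H_*QS^k$. Sums and products of maps correspond to the $\star$ and $\circ$ products of series. The transfer $tr\colon B\V_n\to QS^0$ is $GL_n$-invariant and is the external product of $n$ transfers of rank one. In rank one its series is $E(e,x)$; see \cite{KP} and \cite[Section 4]{Ch}. This series is group-like, which determines the coproducts of the $a_i$ and $b_i$.

\section{An additive basis of modular coinvariants}\label{sec:basis}
In this section we study the algebra defined by the quadratic relations alone. Let $\sS$ be the free graded commutative algebra on symbols $a_i,b_i$, $i\geq1$, and form the series \eqref{eq:series} with $a_0=0$. Let $\sA$ be the quotient of $\sS$ by the coefficients of
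\[
E(e_1,x_1)E(e_2,x_2)=E(e_1,x_1)E(e_1+e_2,x_1+x_2).
\]
Written out, the relations are
\begin{gather}
a(s)a(t)=a(s)a(s+t),\quad a(s)b(t)=a(s)b(s+t),\quad b(s)b(t)=b(s)b(s+t),\label{eq:two}\\
b(s)a(t)=b(s)a(s+t)+a(s)b(s+t).\label{eq:three}
\end{gather}
We write $\sS[n]$ and $\sA[n]$ for the parts of length $n$.

\begin{lem}\label{lm:dual}
The map $\phi\mapsto\phi(E(e_1,x_1)\cdots E(e_n,x_n))$ identifies the graded dual of $\sA[n]$, $n\geq1$, with the space of $GL_n$-invariants divisible by $x_1$.
\end{lem}
\begin{proof}
It identifies the dual of $\sS[n]$ with the elements which are divisible by $x_1$ and invariant under permutation matrices and diagonal matrices. A functional vanishes on the relations exactly when its image is also invariant under $(e_2,x_2)\mapsto(e_1+e_2,x_1+x_2)$. These matrices generate $GL_n$.
\end{proof}

Define $\theta$ multiplicatively on monomials by
\[
\theta a_i=a_{pi},\qquad\theta b_i=b_{pi-1}.
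\]
Thus $\theta$ replaces the coefficient of $e^\epsilon x^d$ in $E(e,x)$ by that of $e^\epsilon x^{pd}$. The \emph{admissible monomials} are $1$ and
\begin{equation}\label{eq:adm}
\mu=E_{(\epsilon_1,r_1)}\cdot\theta E_{(\epsilon_2,r_2)}\cdots\theta^{n-1}E_{(\epsilon_n,r_n)},\qquad1\leq r_1\leq\dots\leq r_n.
\end{equation}
Let $m(\mu)=\epsilon_1+\dots+\epsilon_n$ be the number of odd factors.

\begin{pro}[Compare with {\cite[Proposition 3.7]{Ch}}]\label{pro:basis}
\begin{enumerate}
\item[(i)] The admissible monomials form a basis of $\sA$.
\item[(ii)] Let $I_r\subset\sA$ be the ideal generated by the $a_i,b_i$ with $i<r$. The admissible monomials with $r_1\geq r$ are linearly independent modulo $I_r$.
\end{enumerate}
\end{pro}
\begin{proof}
Order the monomials $\prod e_s^{\epsilon_s}x_s^{d_s}$ lexicographically by the sequence
\[
(d_1+\epsilon_1,\ \epsilon_1,\ d_2+p\epsilon_2,\ \epsilon_2,\ \dots,\ d_n+p^{n-1}\epsilon_n,\ \epsilon_n).
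\]
This order is compatible with multiplication by monomials in the $x_s$. Choosing the factors one index at a time, we see that the least monomial of $M_{n;S}$ has the factor $e_s$ if $s-1\in S$, and $x_s^{p^{s-1}}$ otherwise. Likewise, the least monomial of $q_{n,i}=L_{n,i}/L_n$ is $\prod_{s>i}x_s^{p^{s-1}(p-1)}$. Hence no non-zero polynomial in $q_{n,1},\dots,q_{n,n-1}$ is divisible by $x_1$.

By Theorem \ref{thm:mui} and Lemma \ref{lm:dual}, the dual of $\sA[n]$ is therefore $\bigoplus_SR_{n;S}D[n]$. It has a basis indexed by the monomials \eqref{eq:adm}, namely
\[
f_\mu=R_{n;S}\,q_{n,0}^{r_1-1}q_{n,1}^{r_2-r_1}\cdots q_{n,n-1}^{r_n-r_{n-1}},\qquad S=\{s-1:\epsilon_s=1\}.
\]
The least monomial of $f_\mu$ is $X_\mu=\prod e_s^{\epsilon_s}x_s^{p^{s-1}((p-1)r_s-\epsilon_s)}$. Up to sign, the value of an invariant on $\mu$ is its coefficient of $X_\mu$. So the matrix $\langle f_\mu,\nu\rangle$ is triangular with diagonal entries $\pm1$, which proves (i).

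If $r_1\geq r$, then $f_\mu$ is divisible by $L_n^{(p-1)r-1}$, hence by $x_1^{(p-1)r-1}$. Since $(p-1)(r-1)<(p-1)r-1$, it annihilates $I_r$. The same triangularity now gives (ii).
\end{proof}

For $k\geq0$ and $\mu$ admissible, we call $\sigma^k\mu$ \emph{standard} if $\mu=1$ or $2r_1+\epsilon_1>k+m(\mu)$.

\begin{lem}[Compare with {\cite[Lemma 4.6]{Ch}}]\label{lm:count}
In each degree, the number of standard monomials $\sigma^k\mu$ is the dimension of $QH_*QS^k$.
\end{lem}
\begin{proof}
For a string $J$, put $d_s=\sum_{i\geq s}((p-1)j_i-\epsilon_i)$ and $r_s=j_s-d_{s+1}$. For fixed $\epsilon_s$ this change of variables is invertible, and
\begin{gather*}
r_{s+1}-r_s=pj_{s+1}-\epsilon_{s+1}-j_s,\qquad exc(J)=2r_1-\textstyle\sum_s\epsilon_s,\\
(p-1)r_s-\epsilon_s=d_s-pd_{s+1}.
\end{gather*}
The first two formulas match the strings of Theorem \ref{thm:DL} with the standard monomials. The third gives $\sum_sp^{s-1}((p-1)r_s-\epsilon_s)=d_1$, so degrees agree.
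\end{proof}

\section{The Hopf ring structure of $\{H_*QS^k\}_{k\geq0}$}\label{sec:minimal}
In this section we establish the relations and then select a minimal complete set.

\begin{pro}\label{pro:relations}
In $\{H_*QS^k\}_{k\geq0}$ we have
\begin{equation}\label{eq:R1}
E(e_1,x_1)\circ E(e_2,x_2)=E(e_1,x_1)\circ E(e_1+e_2,x_1+x_2).
\end{equation}
If $z=b_{j_1}\circ\cdots\circ b_{j_m}$, where $m\geq0$, and $k+m=2r\geq2$, then
\begin{equation}\label{eq:R2}
\sigma^{\circ k}\circ a_r\circ\theta z=(-1)^r(\sigma^{\circ k}\circ z)^{\star p},\qquad
\sigma^{\circ k}\circ b_r\circ\theta z=0.
\end{equation}
\end{pro}
\begin{proof}
Formula \eqref{eq:R1} expresses the $GL_2$-invariance of the transfer.

Let $g_d\in H_*B\V_1$ be dual to $ex^d$, and put $n_s=(p-1)j_s-1$. Then $b_{j_s}=tr_*g_{n_s}$ and $\theta b_{j_s}=tr_*g_{pn_s}$. The class
\[
P^i_*g_{pn}=\binom{pn-(p-1)i}{i}g_{pn-(p-1)i}
\]
is zero for $i>n$ and is $g_n$ for $i=n$. Put $N=\sum n_s$. By the Cartan formula, $P^i_*\theta z$ is zero for $i>N$ and is $z$ for $i=N$. Suspending \eqref{eq:may} gives
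\[
\sigma^{\circ k}\circ Q^r[1]\circ\theta z=\sum_{i\leq N}Q^{r+i}(\sigma^{\circ k}\circ P^i_*\theta z).
\]
The argument of $Q^{r+i}$ has degree $2(r+i)+2p(N-i)$. So the terms with $i<N$ vanish, and the last term is $(\sigma^{\circ k}\circ z)^{\star p}$. This is the first formula of \eqref{eq:R2}. The second is its Bockstein, because $\beta a_r=b_r$ and $\beta$ annihilates $\sigma$, the $b_j$ and all $p$-th powers.
\end{proof}

Let $\sF$ be the free Hopf ring on the $a_i$, the $b_i$ and the primitive element $\sigma$, with $a_0=[p]$ and $E(e,x)$ group-like. A set of relations is \emph{complete} if it generates, as an ideal, the kernel of $\sF\to\{H_*QS^k\}_{k\geq0}$. By Lemma \ref{lm:free}, $Q\sF=\sS[\sigma]$, where $\sigma$ anticommutes with the $b_i$.

\begin{thm}[Compare with {\cite[Theorem 4.13]{Ch}}]\label{thm:minimal}
The map $\sF\to\{H_*QS^k\}_{k\geq0}$ is onto, and the standard monomials form a basis of the indecomposables of the target. The following relations form a complete set:
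\begin{enumerate}
\item[(a)] any family of coefficients of \eqref{eq:R1} whose classes form a basis of the kernel of $\sS[2]\to\sA[2]$, so one for each inadmissible monomial of length two;
\item[(b)] the two relations \eqref{eq:R2} for all $k,m\geq0$ with $k+m=2r\geq2$ and all
\[
z=b_{s_1}\circ\theta b_{s_2}\circ\cdots\circ\theta^{m-1}b_{s_m},\qquad r\leq s_1\leq\dots\leq s_m.
\]
\end{enumerate}
None of these can be omitted. Every complete set of homogeneous relations has at least as many members in each bidegree.
\end{thm}
\begin{proof}
\emph{Generation.} The span of the circle monomials in the $a_i,b_i$ is stable under the Steenrod operations. If $f$ lies in this span, so does $Q^rf=Q^r[1]\circ f-\sum_{i>0}Q^{r+i}P^i_*f$, by induction on $|f|$. So the span contains every $Q^J[1]$. As $Q^J\sigma^{\circ k}=\pm\sigma^{\circ k}\circ Q^J[1]$, the map is onto.

\emph{Completeness.} Let $I\subset\sF$ be the ideal generated by (a) and (b). Then $Q(\sF/I)$ is the quotient of $\sA[\sigma]$ by the monomials
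\begin{equation}\label{eq:lead}
\sigma^kE_{(\epsilon,r)}\cdot\theta b_{s_1}\cdots\theta^mb_{s_m},\qquad k+m=2r,\quad 1\leq r\leq s_1\leq\dots\leq s_m.
\end{equation}
Let $\mu$ be as in \eqref{eq:adm}, and suppose that $\sigma^l\mu$ is not standard. Then $2r_1\leq l+m(\mu)-\epsilon_1$. We may therefore write $2r_1=k+m$ with $0\leq k\leq l$, and choose $m$ odd factors of $\mu$ in positions $2\leq t_1<\dots<t_m$. The $i$-th of these factors is $\theta^ib_{s_i}$, where
\[
b_{s_i}=\theta^{t_i-1-i}b_{r_{t_i}}.
\]
The exponents $t_i-1-i$ are non-negative and non-decreasing. The function $j\mapsto pj-1$ is increasing and satisfies $pj-1\geq j$. Hence $r_1\leq s_1\leq\dots\leq s_m$, and $\sigma^l\mu$ is a multiple of a monomial \eqref{eq:lead}.

By Proposition \ref{pro:basis}(i), the standard monomials thus span $Q(\sF/I)$. This space maps onto the indecomposables of $\{H_*QS^k\}_{k\geq0}$, and Lemma \ref{lm:count} shows that the map is an isomorphism. By Theorem \ref{thm:DL} and Lemma \ref{lm:free}(ii), $(\sF/I)_k\cong H_*QS^k$.

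\emph{Minimality.} Let $K$ be the image of $I$ in $\sS[\sigma]$, and let $\mathfrak m$ be the ideal generated by $\sigma$ and the $a_i,b_i$. Every complete set spans $K/\mathfrak mK$. It therefore suffices to show that (a) and (b) are linearly independent there.

Grade $\sS[\sigma]$ by the number of letters, including $\sigma$. The relations (a) have two letters and are independent by choice. A monomial \eqref{eq:lead} has $2r+1\geq3$ letters. So the part of $\mathfrak mK$ with $2r+1$ letters is spanned by multiples of (a) and of monomials \eqref{eq:lead} with smaller $r$. Its image in $\sA[\sigma]$ lies in $I_r[\sigma]$. But the monomials \eqref{eq:lead} with the given $r$ are distinct products of a power of $\sigma$ with an admissible monomial having $r_1=r$. By Proposition \ref{pro:basis}(ii), they are independent modulo $I_r[\sigma]$.
\end{proof}

\begin{cor}\label{cor:unbounded}
There is no complete set of relations in which all circle monomials have bounded length. The same holds for the Hopf ring $H_*QS^0$ alone.
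\end{cor}
\begin{proof}
The ideal $K$ is graded by length. For every $r\geq1$, the relations (b) with $k=0$ give non-zero elements of $K/\mathfrak mK$ of length $2r+1$.
\end{proof}

\begin{rem}\label{rem:compare}
Our relations differ in two respects from those printed in \cite[Proposition 4.7]{Ch}.

(i) That list contains the three identities \eqref{eq:two} but omits \eqref{eq:three}, which does not follow from them. Indeed, the functional on $\sS[2]$ given by
\[
\phi(a(s)b(t))=s^{3(p-1)}(t^p-s^{p-1}t)^{p-2},
\]
and zero on the other monomials, respects \eqref{eq:two} and has $\phi(a_3b_{p-1})=1$. Yet $a_3b_{p-1}=0$ in $\sA$, since no admissible monomial of length two has this degree. The list has no other relation of length two in $H_*QS^0$.

(ii) For $p=3$, formula \eqref{eq:R2} gives $\sigma^6a_4b_{20}b_{86}=(\sigma^6b_7b_{29})^{\star3}$. The root given in \cite[Remark 4.8]{Ch} has the additional summand $\sigma^6b_4b_{32}$. This is a standard monomial, hence non-zero, and it should be deleted.
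\end{rem}

\section{A presentation by relations of length at most two}\label{sec:short}
In this section we replace the $b_i$ by classes of $QS^{-1}$. All the long relations then follow from short ones.

\begin{pro}\label{pro:c}
There is a group-like series $c(t)=\sum_{n\geq0}c_nt^n$, with $c_n\in H_{2n}QS^{-1}$ and $c_0=[0]$, such that
\begin{equation}\label{eq:susp}
\sigma\circ c(t)=b(t)\star a(t)^{\star-1},\qquad\sigma\circ\beta c_n=0.
\end{equation}
With $\gamma_j=c_{(p-1)j-1}$, the following relations hold:
\begin{gather}
[p]\circ c(t)=[0],\qquad[\lambda]\circ c(\lambda t)=c(t)\quad(0<\lambda<p);\label{eq:C1}\\
f(s)\circ g(t)=f(s)\circ g(s+t)\quad\text{for }(f,g)=(a,a),\ (a,c),\ (c,c);\label{eq:C2}\\
c(s)\circ a(t)=\bigl(c(s)\circ a(s+t)\bigr)\star\bigl(a(s)\circ c(s+t)\bigr);\label{eq:C3}\\
\sigma^{\circ2r}\circ a_r=(-1)^r(\sigma^{\circ2r})^{\star p},\qquad\sigma^{\circ(2r+1)}\circ\gamma_r=0\quad(r\geq1).\label{eq:C4}
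\end{gather}
\end{pro}
\begin{proof}
Let $\V$ be elementary abelian. For $\xi\in\pi^s_m(B\V_+)$, let $\tau_\xi\colon B\V\to\Omega^mQS^0$ be adjoint to the stable map
\[
S^m\wedge B\V_+\xrightarrow{\xi\wedge1}B\V_+\wedge B\V_+\longrightarrow B\V_+\xrightarrow{tr}S^0,
\]
whose middle arrow is the multiplication of $B\V$. Then $\tau_\xi$ is additive in $\xi$ and multiplicative for external products, and $\tau_1=tr$. Since $tr$ is invariant,
\begin{equation}\label{eq:equiv}
(Bg)^*\tau_{g\xi}=\tau_\xi\qquad(g\in GL(\V)).
\end{equation}
The groups $\pi_1^s$ and $\pi_2^s$ have order two. So, for $m=1,2$, the $p$-torsion of $\pi_m^s(B\V_+)$ is $H_m(B\V;\mathbb Z)=\Lambda^m\V$, and for such $\xi$ the map $\tau_\xi$ lands in the base component.

Let $u$ be the standard generator of $\V_1$, and let $c_n$ be the image under $\tau_u$ of the class dual to $x^n$. The map $S^1\times B\V_1\to QS^0$ defined by $\tau_u$ is the difference of the two pull-backs of $tr$, along translation by the loop $u$ and along the projection. Let $\eta$ generate $H^1S^1$ and put $\bar b(x)=b(x)\star a(x)^{\star-1}$. The series of this map is
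\[
E(e+\eta,x)\star E(e,x)^{\star-1}=\bigl([0]+\bar b(x)(e+\eta)\bigr)\star\bigl([0]-\bar b(x)e\bigr)=[0]+\bar b(x)\eta,
\]
because $\bar b(x)\star\bar b(x)=0$. Thus $\sigma\circ c(t)=\pm\bar b(t)$, and $\sigma$ annihilates the image under $\tau_u$ of every class of odd degree. Replacing $u$ by $-u$ if necessary, we obtain \eqref{eq:susp}.

The equality $pu=0$ and \eqref{eq:equiv} for scalars give \eqref{eq:C1}. In rank two, let $gu_1=u_1+u_2$ and $gu_2=u_2$. Apply \eqref{eq:equiv} to $\xi=1$, $u_2$, $u_1\wedge u_2$ and $u_1$, and set $e_1=e_2=0$. The first three cases give \eqref{eq:C2} and the last gives \eqref{eq:C3}. Finally, $\sigma\gamma_r\equiv b_r$ by \eqref{eq:susp}, so \eqref{eq:C4} is the case $m=0$ of \eqref{eq:R2}.
\end{proof}

Let $\sH=\{\sH_k\}_{k\in\mathbb Z}$ be the Hopf ring generated by a primitive element $\sigma$ and the coefficients of group-like series $a(t)$ and $c(t)$, in the above bidegrees and with $a_0=[p]$, $c_0=[0]$, subject to \eqref{eq:C1}--\eqref{eq:C4}. Each relation equates two group-like series or two primitive elements, so the quotient is indeed a Hopf ring. Proposition \ref{pro:c} gives a map $\sH\to\{H_*QS^k\}_{k\in\mathbb Z}$.

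For $\mu$ admissible, let $\tilde\mu$ be obtained by replacing each $b_j$ by $\gamma_j$. The monomial $\sigma^w\tilde\mu$ lies in $\sH_{w-m(\mu)}$. We call $w\geq0$ its \emph{weight}; the degree has the parity of $w$. We call the monomial \emph{standard} if $\mu=1$ or $2r_1+\epsilon_1>w$.

\begin{thm}\label{thm:short}
The standard monomials span $Q\sH$, and the map $\sH_k\to H_*QS^k$ is an isomorphism for every $k\geq0$.
\end{thm}
\begin{proof}
In $Q\sH$, relation \eqref{eq:C1} gives $\lambda^{n+1}c_n\equiv c_n$. So $c_n\equiv0$ unless $c_n$ is one of the $\gamma_j$. The $\gamma_j$ anticommute with each other and commute with the $a_i$. Relations \eqref{eq:C2} and \eqref{eq:C3} become \eqref{eq:two} and \eqref{eq:three}, with $\gamma_j$ in place of $b_j$. By Proposition \ref{pro:basis}, the $\sigma^w\tilde\mu$ with $\mu$ admissible span $Q\sH$. By \eqref{eq:C4}, those with $w\geq2r_1+\epsilon_1$ vanish there.

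For $k\geq0$, the image of $\sigma^{k+m(\mu)}\tilde\mu$ in $QH_*QS^k$ is $\pm\sigma^k\mu$, and the two meanings of ``standard'' agree. By Theorem \ref{thm:minimal}, a spanning set of $Q\sH_k$ is thus mapped bijectively to a basis. Lemma \ref{lm:free}(ii) completes the proof.
\end{proof}

\section{The homology of $QS^{-1}$ and $QS^{-2}$}\label{sec:negative}
In this section we determine the classes of the first two negative spaces which do not come from $\sH$. Define primitive elements $N_i$ and $C_n$ by
\[
ta'(t)\star a(t)^{\star-1}=\sum_{i\geq1}N_it^{(p-1)i},\qquad tc'(t)\star c(t)^{\star-1}=\sum_{n\geq1}C_nt^n.
\]
Up to sign these are Newton polynomials. Thus $N_i\equiv-ia_i$, $C_n\equiv nc_n$ and $N_{pi}=N_i^{\star p}$. With $x$ running over the circle monomials in the $a_j$, including the empty one, put
\begin{align*}
Y_0&=\operatorname{Span}\{N_i\circ x: i\not\equiv-1\bmod p\}\subset H_*QS^0,\\
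Y_{-1}&=\operatorname{Span}\{C_n\circ x:n\geq1\}\subset H_*QS^{-1}.
\end{align*}
Let $A_m(q)=\sum q^{|\tilde\mu|}$, summed over the admissible $\mu\neq1$ with $m(\mu)=m$.

\begin{thm}\label{thm:negative}
For $k=-1,-2$, the algebra $\sH_k$ is the free graded commutative algebra on its standard monomials, modulo the $p$-th powers of those of weight zero. It embeds in $H_*QS^k$, and as algebras
\begin{align*}
H_*QS^{-1}&=\sH_{-1}\otimes E(s^{-1}Y_0),\\
H_*QS^{-2}&=\sH_{-2}\otimes E(s^{-1}Y_{-1})\otimes\fp[s^{-2}Y_0].
\end{align*}
Here $s^{-j}Y$ is a subspace which $\sigma_*^j$ maps isomorphically onto $Y$. The Poincar\'e series of $Y_0$ and $Y_{-1}$ are
\[
A_0(q)-q^2A_1(q^p)\qquad\text{and}\qquad A_1(q)-A_1(q^p)-q^2A_2(q^p).
\]
\end{thm}

The proof uses two lemmas. By Borel's theorem \cite{MM}, a connected commutative Hopf algebra of finite type is, as an algebra, a free graded commutative algebra modulo relations $g^{p^f}=0$, $f\geq1$, on some of its even generators. We call these relations its \emph{truncations}; their degrees are divisible by $2p$. Parts (i) and (ii) of the first lemma are classical \cite{Br,Cl}, and we recall the argument.

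\begin{lem}\label{lm:loop}
Let $X$ be a simply connected infinite loop space with homology of finite type, and consider $\sigma_*\colon QH_*\Omega X\to PH_*X$.
\begin{enumerate}
\item[(i)] The dimension of $\coker\sigma_*$ in degree $d+2$ is the number of truncations of degree $d$ of $H_*\Omega X$.
\item[(ii)] The dimension of $\ker\sigma_*$ in degree $d-2$ is the number of truncations of degree $d$ of $H^*X$.
\item[(iii)] If $y\in H_{2n-1}\Omega X$ and $\beta Q^ny$ is decomposable, then $\sigma_*y\in V(H_*X)$.
\end{enumerate}
\end{lem}
\begin{proof}
The bar and Eilenberg-Moore spectral sequences
\[
\Ext_{H_*\Omega X}(\fp,\fp)\Rightarrow H^*X,\qquad\Ext_{H^*X}(\fp,\fp)\Rightarrow H_*\Omega X
\]
are spectral sequences of Hopf algebras. Each $E_2$ term is free commutative on primitive classes: one of filtration one for each generator, and one of filtration two and even total degree for each truncation.

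Differentials preserve primitives, and primitives of filtration at least three are $p^j$-th powers of even generators. By induction on the page, each differential therefore vanishes on the even generators and cancels some odd generators against $p^j$-th powers of even ones. The latter have not been truncated earlier, since the filtration of the targets increases with the page. So no new generators arise, and those of filtration two survive.

It follows that the edge map, from the indecomposables of the abutment to the line of filtration one, has a kernel with one basis element for each truncation. The two edge maps are the transpose of $\sigma_*$ and $\sigma_*$ itself. This proves (i) and (ii).

For (iii) we use the following form of Kudo's transgression theorem \cite{Ko,LM}. In the homology bar spectral sequence, the class $[y|\cdots|y]$ with $p$ entries survives to $E^{p-1}$, and $d^{p-1}$ sends it to a unit multiple of $[\beta Q^ny]$. Under our hypothesis it is thus a permanent cycle, and represents some $g\in H_*X$. For $\xi\in H^{2n}X$, multiplicativity gives $\langle\xi^p,g\rangle=\langle\xi,\sigma_*y\rangle^p$. Hence $Vg=\sigma_*y$.
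\end{proof}

For $l\leq0$, let $\sH_l^0$ be the part in $\sH_l$ of the sub-Hopf ring generated by the $a_i$ and $c_n$. For $l=0$ we take only the component of $[0]$. The first paragraph of the proof of Theorem \ref{thm:short} applies to this sub-Hopf ring, so $\sH^0_l$ is generated by the standard monomials of weight zero, translated to the base component if $l=0$. The Verschiebung is onto on $\sH_l^0$, since $Va_{pi}=a_i$ and $Vc_{pn}=c_n$.

For $l<0$, all $p$-th powers of positive degree vanish in $\sH^0_l$. Indeed, \eqref{eq:C1} gives $c_n^{\star p}=0$ for $n>0$, and then $(c_n\circ Vx)^{\star p}=0$ by \eqref{eq:frob}.

\begin{lem}\label{lm:bound}
Let $l=0$ or $-1$. If $l=-1$, assume Theorem \ref{thm:negative} for the algebra $H_*QS^{-1}$. Then the Poincar\'e series of $P\sH^0_l/Y_l$ is at most $q^2A_{1-l}(q^p)$, coefficientwise. If equality holds, then $Y_l$ has the Poincar\'e series stated in the theorem.
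\end{lem}
\begin{proof}
The space $Q\sH^0_l$ is the part of $\sA$ of positive length with $-l$ odd factors. By Lemma \ref{lm:dual}, its dual in length $n$ consists of the invariant polynomials $h$ divisible by $x_1$ if $l=0$, and of the invariants $h=\sum h_je_j$ if $l=-1$. The transpose $V^*$ raises $h$, respectively each $h_j$, to the $p$-th power. Let $W$ be the kernel of $V$ on $Q\sH_l^0$; its annihilator is the image of $V^*$. Write $\partial_i=\partial/\partial x_i$.

The map $P\sH_l^0\to Q\sH^0_l$ lands in $W$. By \cite{MM}, its kernel is zero if $l=-1$, and consists of the $p$-th powers of primitives if $l=0$. In the second case, $h$ annihilates the multiples of all $a_i$ with $p\nmid i$ exactly when $\partial_1h=0$. By symmetry, this says that $h$ is a $p$-th power. So the classes of the $N_i\circ x$ span $W$. Since $(N_i\circ x)^{\star p}=N_{pi}\circ\theta x$, induction on the degree shows that the $N_i\circ x$ span $P\sH_0^0$, and that the kernel lies in $Y_0$.

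In both cases, therefore, $P\sH_l^0/Y_l$ embeds in $W/\bar Y_l$, where $\bar Y_l$ is the image of $Y_l$. The dual of $W/\bar Y_l$ is the annihilator of $\bar Y_l$ modulo the image of $V^*$.

Let $l=0$. Then $\bar Y_0$ is spanned by the multiples of the $a_i$ with $i\not\equiv0,-1\bmod p$, so its annihilator is defined by $\partial_1^2h=0$. By invariance, the second derivative of $h$ along every vector of $\V_n$ vanishes. Polarization gives $\partial_i\partial_jh=0$ for all $i,j$. Hence
\[
h=g^p+\sum_ix_ig_i^p.
\]
This expression is unique, so $g$ and $\sum g_ie_i$ are invariant, and $x_1$ divides $g$. Thus the invariant $\sum g_ie_i$ determines $h$ modulo the image of $V^*$.

Let $l=-1$. The annihilator of $\bar Y_{-1}$ is defined by $\partial_1h_1=0$. Invariance and polarization give $\partial_ih_j=-\partial_jh_i$. Then $\partial_i\partial_jh_s$ is symmetric in $i,j$ and skew in $j,s$, so it is zero. Hence
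\[
h_j=g_j^p+\sum_ix_ig_{ij}^p,\qquad g_{ij}=-g_{ji}.
\]
As before, $\sum g_je_j$ and $\sum g_{ij}e_ie_j$ are invariant, and the second determines $h$ modulo the image of $V^*$.

The invariants of exterior degree $1-l$, graded by the degree of their coefficients, have Poincar\'e series $A_{1-l}(q)$. So $W/\bar Y_l$ has series at most $q^2A_{1-l}(q^p)$, as required.

Since $V$ is onto, $W$ has series $A_{-l}(q)-A_{-l}(q^p)$. If equality holds for $l=-1$, we obtain the series of $Y_{-1}\cong\bar Y_{-1}$ by subtraction. For $l=0$, the series $F(q)$ of $P\sH_0^0$ satisfies $F(q)-F(q^p)=A_0(q)-A_0(q^p)$. So $F=A_0$, and we subtract again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
We treat $k=-1$ first and then $k=-2$, by the same argument. Put $l=k+1$, and let $X$ be the $p$-localization of the base component of $QS^l$. It is simply connected, and $B=H_*\Omega X$ is $H_*QS^k$.

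By Theorem \ref{thm:short} if $l=0$, and by the case $k=-1$ if $l=-1$, we have a decomposition of Hopf algebras
\begin{equation}\label{eq:split}
H_*X=\sH_l^0\otimes\sH_l^+\otimes E(Z).
\end{equation}
Here $\sH^+_l$ is free on the standard monomials of positive weight, which are primitive. The space $Z$ is zero if $l=0$. It is $s^{-1}Y_0$ if $l=-1$, chosen to consist of primitives, as is possible in odd degrees.

Thus $PH_*X=P^0\oplus P^+\oplus Z$, where $P^0=P\sH^0_l$ lies in even degrees. A basis of $P^+=P\sH_l^+$ consists of the standard monomials of odd weight and the $p^j$-th powers, $j\geq0$, of those of positive even weight.

\emph{Step 1: suspensions of monomials.} The suspension of a standard monomial $\sigma^w\tilde\mu\in\sH_k$ is standard unless $2r_1+\epsilon_1=w+1$. Every standard monomial of positive weight in $\sH_l$ arises in this way. The exceptional monomials are exactly
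\[
y'=\sigma^{2r-1}a_r\,\widetilde{\theta\nu},\qquad y''=\sigma^{2r}\gamma_r\,\widetilde{\theta\nu},
\]
where $y=\sigma^{2r-1}\tilde\nu$ runs over the standard monomials of odd weight in $\sH_k$. Since $V\widetilde{\theta\nu}=\tilde\nu$, formulas \eqref{eq:C4} and \eqref{eq:frob} give
\[
\sigma_*y'=(-1)^r(\sigma_*y)^{\star p},\qquad\sigma_*y''=0.
\]
By induction on the length, $\sigma_*$ maps the standard monomials other than the $y''$ bijectively, up to sign, onto the above basis of $P^+$.

\emph{Step 2: the kernel of $\sigma_*$.} Let $|y|=2n-1$. The classes $y'$ and $(-1)^rQ^ny$ have odd degree and the same suspension. By Lemma \ref{lm:loop}(ii), they agree in $QB$. Apply $\beta$, using $\beta a_i\equiv\sigma\gamma_i$ and $\sigma\circ\beta\gamma_j=0$. The terms coming from $\beta\,\widetilde{\theta\nu}$ are multiples of $\sigma^{2r}a_r\equiv0$. Therefore
\[
y''\equiv\pm\beta Q^ny.
\]
By \eqref{eq:split}, $V(H_*X)=\sH_l^0$, which meets $P^+$ in zero. Step 1 and Lemma \ref{lm:loop}(iii), applied to linear combinations of the $y$, now show that the $y''$ are linearly independent in $QB$.

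The dual of $\sH_l^0$ has no truncations, because $V$ is onto. The dual of $\sH^+_l\otimes E(Z)$ is a tensor product of exterior and divided power algebras. It has one truncation of degree $2pn$ for each basis element of $P^+$ of degree $2n$. By Lemma \ref{lm:loop}(ii), the $y''$ are therefore a basis of $\ker\sigma_*$.

By Lemma \ref{lm:loop}(i), every primitive whose degree is not $2$ modulo $2p$ is a suspension. Hence the image of $\sigma_*$ is $U\oplus P^+\oplus Z$ for some $U\subset P^0$. A basis of $QB$ consists of the standard monomials and desuspensions of a basis of $U\oplus Z$.

\emph{Step 3: the inclusion $Y_l\subset U$.} The space $U$ is stable under circle products with the $a_j$, so it suffices to consider the $N_i$ and $C_n$. If $i\not\equiv-1\bmod p$, the degree of $N_i$ is not $2$ modulo $2p$. This settles the case $l=0$. In the same way, $C_n\in U$ if $l=-1$ and $n\not\equiv1\bmod p$.

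Now let $l=-1$ and $n\equiv1\bmod p$. Since $P^0$ embeds in $Q\sH^0_{-1}$, we have $C_n=0$ unless $n=(p-1)j-1$. In that case $j\equiv-2\bmod p$, so there is $v\in Z$ with $\sigma_*v=N_j$. The class $v$ is a suspension, hence so is $\beta v$, and the component $v_0$ of $\beta v$ in $P^0$ lies in $U$. We have
\[
\sigma_*\beta v=\pm\beta N_j\equiv\pm j\,\sigma\gamma_j.
\]
The map $\sigma_*$ embeds $Q\sH^0_{-1}$ in the span of the standard monomials of weight one. It sends $P^+$ into the span of those of higher weight, modulo decomposables. So $v_0\equiv\pm j\gamma_j$, and $v_0$ is a non-zero multiple of $C_n$.

\emph{Step 4: the relations.} Write $B=T/J$, where $T$ is the free graded commutative algebra on the basis of $QB$ found in Step 2. Let $\mathfrak n$ be the augmentation ideal of $T$, and let $G(q)$ be the Poincar\'e series of $J/\mathfrak nJ$, which counts the truncations of $B$.

By Borel's theorem, $J\subset\mathfrak n^p$. The $p$-th powers of the standard monomials of weight zero lie in $J$. They are independent modulo $\mathfrak n^{p+1}$, hence modulo $\mathfrak nJ$. So $G(q)\geq A_{-k}(q^p)$.

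On the other hand, $q^2G(q)$ is the Poincar\'e series of $P^0/U$, by Lemma \ref{lm:loop}(i). By Step 3 and Lemma \ref{lm:bound}, it is at most $q^2A_{-k}(q^p)$. Equality therefore holds throughout. Thus $U=Y_l$, this space has the stated Poincar\'e series, and $J$ is generated by the $p$-th powers of the standard monomials of weight zero.

Finally, $\sH_k$ is generated by its standard monomials, and these $p$-th powers already vanish in $\sH_k$. So $\sH_k$ has the stated structure and embeds in $B$. The remaining generators are the desuspensions of $Y_l\oplus Z$, and they are free.
\end{proof}

\begin{rem}
Since $Y_0\neq0$, the range $k\geq0$ in Theorem \ref{thm:short} cannot be extended to $k=-1$. A computation for all negative $k$ would include the groups $H_1QS^{k}=\pi^s_{1-k}\otimes\fp$. A more modest question, which we leave open, is whether $\sH_k\to H_*QS^k$ is injective for every $k$.
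\end{rem}

\end{document}
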